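# Reasoning about Disclosure under Source Constraints: A Simpler Proof of the Complexity Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A data integration system publishes views of sources that are meant to stay partly secret. An attacker who knows the constraints on those sources may learn more from the views than intended. Benedikt, Bourhis, Jachiet and Thomazo classified the complexity of deciding whether this can happen, for the standard classes of constraints and mappings. We give a simpler proof of their full classification. One model construction yields the NP, PSpace and ExpTime upper bounds, with no rewriting of queries and no appeal to algorithms for guarded or linear rules. One Horn program on a tree yields all the ExpTime and 2ExpTime lower bounds.

## 1 Introduction

The users of a data integration system see only a global schema, which is filled from the sources by mappings. The owner of the sources would like to know, before publishing any data, whether users could ever deduce an answer to a sensitive query. This depends on what the users know about the sources.

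**Example 1.** A journal stores $\mathsf{Reviews}(r,s)$, meaning that $r$ referees submission $s$, and $\mathsf{Board}(r)$, meaning that $r$ is on the editorial board. It publishes two lists:
$$\mathsf{Reviews}(r,s)\to\mathsf{UnderReview}(s),\qquad \mathsf{Board}(r)\to\mathsf{Editor}(r).$$
These never reveal a $\mathsf{Reviews}$ fact. Now suppose it is known that $\mathsf{Reviews}(r,s)\to\mathsf{Board}(r)$. If only one editor is listed, she is exposed as the referee of every listed submission.

Benedikt, Bourhis, Jachiet and Thomazo [4] determined how hard it is to detect such disclosures. Their main result is as follows, with the classes defined in Section 2.

**Theorem 1** ([4]). *The disclosure problem is complete for the classes in Table 1. It is in PTime for UID constraints with projection mappings. In bounded arity, it is also in PTime for linear constraints, atomic mappings and atomic policies.*

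| Unbounded arity | ProjMap | AtomMap | GuardedMap | CQMap |
|---|---|---|---|---|
| IncDep | PSpace | ExpTime | 2ExpTime | 2ExpTime |
| LTGD | ExpTime | ExpTime | 2ExpTime | 2ExpTime |
| GTGD | 2ExpTime | 2ExpTime | 2ExpTime | 2ExpTime |
| FGTGD | 2ExpTime | 2ExpTime | 2ExpTime | 2ExpTime |

| Bounded arity | ProjMap | AtomMap | GuardedMap | CQMap |
|---|---|---|---|---|
| IncDep | NP | NP | ExpTime | 2ExpTime |
| LTGD | NP | NP | ExpTime | 2ExpTime |
| GTGD | ExpTime | ExpTime | ExpTime | 2ExpTime |
| FGTGD | 2ExpTime | 2ExpTime | 2ExpTime | 2ExpTime |

*Table 1: Complexity of disclosure. Bounded-arity upper bounds hold for every fixed bound on the source arity. Our bounded-arity lower bounds use arity at most 10.*

Disclosure amounts to reasoning with rules that force a variable to equal one distinguished constant. The upper bounds of [4] remove these equalities by rewriting constraints and queries in three different ways, and then call on several entailment algorithms. Their lower bounds use four encodings of alternating machines.

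In this work we prove all of Theorem 1 more directly. In Section 3 we keep the equalities and compute their local consequences in advance. After that, a universal model can be built without ever revising a fact. In Section 4 we describe alternating computation once, by a Horn program. We then store its truth values in three ways, one for each kind of mapping, with a common correctness proof.

Beyond textbook complexity theory, we use three outside results, all also used in [4]: the basic theorem on guarded negation, the alternation theorem, and the hardness of implication for inclusion dependencies. Each is stated where it is needed.

## 2 Preliminaries

An *instance* is a set of facts. Source instances are finite, but a *model* of a set of sentences may be infinite. A *match* of a conjunction of atoms is a homomorphism from it into an instance. Queries are conjunctive queries (CQs). A conjunction is *guarded* if one of its atoms, the *guard*, contains all its variables.

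**Data integration.** A set $\mathcal M$ of mappings has one rule $\varphi(\vec x,\vec y)\to T(\vec x)$ for each global relation $T$. Here $\varphi$ is a conjunction of source atoms and $\vec x$ has no repetitions. The *image* $\mathcal M(D)$ consists of the facts $T(\vec a)$ with $D\models\exists\vec y\,\varphi(\vec a,\vec y)$. The class CQMap allows any $\varphi$. GuardedMap requires $\varphi$ to be guarded, AtomMap requires a single atom, and ProjMap a single atom without repeated variables.

**Source constraints.** A *TGD* is a sentence $\varphi(\vec x,\vec z)\to\exists\vec y\,\psi(\vec x,\vec y)$, whose body $\varphi$ and head $\psi$ are conjunctions of atoms. Its *frontier* is $\vec x$. It is

- an FGTGD if some body atom contains the frontier;
- a GTGD if the body is guarded;
- an LTGD if the body is one atom;
- an IncDep if body and head are single atoms without repeated variables;
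- a UID if it is an IncDep with at most one frontier variable.

**Queries and disclosure.** The input consists of constraints $\Sigma$, mappings $\mathcal M$ and a CQ $p$ over the sources, called the *policy*. As in [4], all are constant-free. A *possible source* for $V$ is a finite $D\models\Sigma$ with $\mathcal M(D)=V$. The policy *admits a disclosure* if there are $V$ and $\vec t$ such that $V$ has a possible source and $p(\vec t)$ holds in all of its possible sources.

**Guarded negation.** GNFO formulas are built from atoms and equalities, over variables and constants, using $\wedge$, $\vee$, $\exists$ and guarded negation $\alpha\wedge\neg\psi$. Here $\alpha$ is an atom or equality containing all free variables of $\psi$.

**Theorem 2** ([3]; see [2, Section 2] for the statement with constants). *Satisfiability of GNFO sentences is in 2ExpTime, and every satisfiable sentence has a finite model.*

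## 3 Reducing Disclosure to Evaluation in One Model

Fix a constant $c$. Let $q$ be the Boolean query $p(c,\dots,c)$. Let $\Theta$ consist of $\Sigma$ and, for each mapping $\varphi(\vec x,\vec y)\to T(\vec x)$, the sentences
$$\exists\vec y\,\varphi(c,\dots,c,\vec y)\qquad\text{and}\qquad\varphi(\vec x,\vec y)\to x_i=c\quad\text{for each }i.$$
We call these the *witness sentences* and the *equality rules*. The finite models of $\Theta$ are exactly the possible sources for the *critical instance* $V_c$, which has the single fact $T(c,\dots,c)$ in each global relation. The next statement goes back to [5].

**Theorem 3.** *The policy admits a disclosure if and only if every finite model of $\Theta$ satisfies $q$.*

*Proof.* The instance with one fact $R(c,\dots,c)$ for each source relation is a possible source for $V_c$. This gives the "if" direction.

Conversely, let $p(\vec t)$ be disclosed at $V$, let $D$ be a possible source for $V$, and let $K$ be a finite model of $\Theta$. A CQ holds of a tuple in the direct product $D\times K$ exactly when it holds of both projections of the tuple. Hence $D\times K\models\Sigma$, and its image is $V\times V_c$.

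Rename $(v,c)$ to $v$ for each value $v$ of $V$, and give all other elements distinct names outside $V$ and $\vec t$. The result is a possible source for $V$, so it satisfies $p(\vec t)$. Each $t_i$ must therefore be the name of $(t_i,c)$. Projecting to $K$ gives $K\models q$. ∎

**Corollary 1.** *For FGTGDs and arbitrary mappings, the policy admits a disclosure if and only if $\Theta\models q$ over all models. This can be decided in 2ExpTime.*

*Proof.* Write each rule as $\neg\exists(\text{body}\wedge\neg\,\text{head})$. Some body atom guards the inner negation. So $\Theta\wedge\neg q$ is a GNFO sentence, and Theorem 2 applies. ∎

### 3.1 Identifying the Lower Complexity Cases

We treat two settings together.

- The *linear setting* has LTGDs and atomic mappings, of any arity.
- The *guarded setting* has GTGDs and guarded mappings, of bounded arity.

Let $k$ be the largest source arity. Replace the witness sentences by a nullary fact $\mathsf{Start}$ and TGDs $\mathsf{Start}\to\exists\vec y\,\varphi(c,\dots,c,\vec y)$. This does not affect entailment of $q$. Homomorphisms and renamings always fix $c$. A fact is *over* a set of values if it uses only those values and $c$.

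**Bags.** In the linear setting, a *bag* of an instance is a single fact. In the guarded setting, it is the set of all its facts over the values of one fact. In both settings, every match of a rule body lies within a bag, and bags have polynomial size.

Let $\beta$ be the number of possible bags up to renaming. It is at most exponential, and it is polynomial in the linear setting with bounded arity. A *trigger* in a bag $B$ is a TGD together with a match of its body in $B$. A bag has polynomially many triggers, since a match is determined by the image of the guard.

**Local rules.** A *local rule* has the form $B\to x=c$, for a bag $B$ and a value $x$ of $B$. In the guarded setting we also allow $B\to F$, for a fact $F$ over the values of $B$. Values other than $c$ are read as variables. The equality rules of $\Theta$ are local rules.

Given a set $\mathcal R$ of local rules, we *close* an instance by applying them until nothing changes. Applying an equality replaces the matched value by $c$ everywhere. The order is immaterial: by induction, each step of one run is reflected in the result of any other. Closing takes time polynomial in the instance and $\mathcal R$, because each step removes a value or adds one of polynomially many facts. The bags of a closed instance are themselves closed.

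For a trigger $\tau$ in $B$, the *block* $B^\tau$ is obtained by adding the head of $\tau$ to $B$, with new values for the existential variables, and then closing. If $\mathcal R$ follows from $\Theta$, then:

> $(\ast)$ Every homomorphism from $B$ to a model of $\Theta$ extends to $B^\tau$, and sends to $c$ each value that was replaced.

Indeed, it extends to the head of $\tau$, and each closing step preserves it.

Call $\mathcal R$ *stable* if it follows from $\Theta$, contains the equality rules, and satisfies the following for every closed bag $B$ and every trigger $\tau$ in $B$:

1. no value of $B$ is replaced in forming $B^\tau$;
2. in the guarded setting, every fact of $B^\tau$ over the values of $B$ is already in $B$.

**Lemma 1.** *A stable set can be computed in time polynomial in $\beta$ and the input size.*

*Proof.* Start with the equality rules. For each bag $B$ up to renaming and each trigger $\tau$ in it, compute $B^\tau$. If a value $x$ of $B$ was replaced, add $B\to x=c$. Otherwise, in the guarded setting, add $B\to F$ for each $F\in B^\tau$ over the values of $B$. Repeat until no rule is added.

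The added rules follow from $\Theta$ by $(\ast)$, and their number is polynomial in $\beta$ and the input size. At the end, a bag violating 1 or 2 is changed by one of its own rules, so it is not closed. ∎

Fix a stable set and grow a tree of blocks. The root is the closure of $\{\mathsf{Start}\}$. A block $X$ has a child $B^\tau$ for each bag $B$ of $X$ and each trigger $\tau$ in $B$, with new values used nowhere before. Let $U$ be the union of all the blocks.

**Lemma 2.** *$U$ is a model of $\Theta$ and maps homomorphically into every model of $\Theta$. Hence $\Theta\models q$ if and only if $U\models q$.*

*Proof.* The homomorphism is built down the tree using $(\ast)$.

We claim that every match of a rule body in $U$ lies within a bag of some block. This is immediate in the linear setting. In the guarded setting, add the blocks one at a time. We show that each block contains every fact built so far that is over its values.

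Suppose we add a child $Y=B^\tau$ of $X$. The old values in $Y$ are those of $B$. By condition 2, $Y$ brings no new fact over old values, so the invariant persists for the old blocks. An old fact over the values of $Y$ is over the values of $B$. It therefore lies in $X$, hence in $B$, hence in $Y$. This proves the invariant. The claim follows by taking a block that contains the image of the guard.

The equality rules now hold in $U$ because blocks are closed. Each trigger is satisfied in the corresponding child, by condition 1. ∎

It remains to evaluate $q$ in $U$. Write $X\leadsto Y$ if $Y$ is a descendant of $X$ in the tree grown from $X$, up to renaming the values outside $X$. Let $m$ be the number of atoms of $q$. A *certificate* consists of:

- a list of at most $2m$ blocks, beginning with the root;
- for each later block $Y$, an earlier block $X$ such that $X\leadsto Y$ and the values of $Y$ outside $X$ occur in no earlier block;
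- a match of $q$ in the union of the list.

**Lemma 3.** *$\Theta\models q$ if and only if there is a certificate.*

*Proof.* By $(\ast)$, the union of the blocks in a certificate maps into every model of $\Theta$.

Conversely, take a match of $q$ in $U$. Keep one block for each atom, the lowest common ancestors of these blocks, and the root. List these at most $2m$ blocks in preorder. Assign to each non-root $Y$ its nearest kept proper ancestor $X$.

A value of $Y$ outside $X$ was created at some block $Z$ on the path to $Y$, strictly below $X$. It occurs only in the subtree of $Z$. Any kept block in that subtree lies in the subtree of $Y$, since otherwise its lowest common ancestor with $Y$ would be a kept block strictly between $X$ and $Y$. So the value occurs in no earlier block. ∎

For IncDeps and projection mappings, a stable set can be written down directly. A *position* is a relation together with an argument index. Draw an edge $\pi\to\pi'$ when an IncDep copies position $\pi$ of its body to position $\pi'$ of its head. As in [4], a position is *visible* if it has a path, possibly empty, to a position exported by a mapping. Every model of $\Theta$ has only $c$ in visible positions.

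**Theorem 4.** *Disclosure is*

1. *in ExpTime in the linear and guarded settings;*
2. *in NP in the linear setting with bounded arity, and in PTime if the policy is also atomic;*
3. *in PSpace for IncDeps with projection mappings.*

*Proof.* A certificate has polynomial size. We specify each non-root block by its pair $(B,\tau)$ and the names of its new values.

Testing $X\leadsto Y$ is a reachability problem. The vertices are pairs $(B,\tau)$, up to renaming values outside $X$. Edges lead from $(B,\tau)$ to the pairs $(B',\tau')$ with $B'$ a bag of $B^\tau$. If $X$ has $h$ values, the number of vertices is at most $\beta(h+1)^k$ times a polynomial.

For part 1, compute a stable set and try all certificates.

For part 2, the stable set and the graph have polynomial size, so a guessed certificate can be checked in polynomial time. When $m=1$, there are only polynomially many certificates up to renaming.

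For part 3, take the rules $R(x_1,\dots,x_r)\to x_i=c$ for all visible positions $(R,i)$. They follow from $\Theta$ and include the equality rules. They are stable, because a value copied to a visible position comes from a visible position, where a closed bag already has $c$. Guess a certificate and test reachability in polynomial space, storing one vertex at a time. Savitch's theorem gives the bound. ∎

### 3.2 The Tractable Case

For UIDs there is a universal model in which the value of one variable determines the match of a whole connected query.

**Theorem 5.** *Disclosure is in PTime for UIDs with projection mappings.*

*Proof.* Call a relation *live* if it occurs in a mapping body, or in the head of a constraint whose body relation is live. Every fact we create has $c$ in its visible positions. Unless stated otherwise, its other positions hold distinct new values, each *born* at its position. Create:

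1. one fact for each live relation;
2. for each invisible position reachable from a visible position of a live relation, one fact with $c$ in that position;
3. recursively, for each value $a$ born at $\pi$ and each $\pi'\ne\pi$ reachable from $\pi$, one fact with $a$ in position $\pi'$.

In step 3 the position $\pi'$ is invisible, because $\pi$ is. Call the facts of steps 1 and 2 *top facts*. There are polynomially many of them.

The resulting instance $U$ satisfies $\Theta$. Step 1 handles the witness sentences, the UIDs with empty frontier, and the UIDs that copy into a visible position. Steps 2 and 3 handle the other UIDs. The equality rules hold by construction. Every step can be followed in any model of $\Theta$, so $U$ maps into every model. It thus suffices to evaluate $q$ in $U$. The construction also gives:

> $(\dagger)$ For each value and each invisible position, at most one fact has that value in that position.

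In $q$, substitute $c$ for every variable that occurs in a visible position. An atom left without variables can only match a top fact, and is checked directly. Split the other atoms into components connected through shared variables.

*If a component has a match, it has one that sends some variable to $c$ or to a value of a top fact.* To see this, view $U$ as a forest. The children of a fact are the values born in it, and the children of a value are the facts created for it in step 3. Take a match that does not have the stated form. Its facts and the values of its variables form a connected part of the forest. None of these facts is a top fact, so each has its parent value in an invisible position, and that value is the image of a variable. The highest node of this part is therefore a value $a$, born at some position $\pi$. The subtree of $a$ depends only on $\pi$. We can thus move the match to the subtree of the value born at $\pi$ in step 1.

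For each component, try every variable with every such starting value. By $(\dagger)$, an atom with an assigned variable has at most one candidate fact. Check that fact, assign the atom's remaining variables, and continue. This visits only nodes at depth $O(|q|)$, which can be named by their paths. So it takes polynomial time. ∎

## 4 Lower Bounds

Following [4], we represent "true" by "equal to $c$". We first describe alternating computation without mentioning disclosure. We then deal once with the passage from equality rules to mappings. What remains is to choose where truth values are stored.

### 4.1 A Horn Program on a Tree

A *tree program of width $n$* has a finite set of labels, including $\mathsf{Goal}$. Its ground atoms are $P(v,a)$, for a label $P$, a node $v\in\{0,1,2\}^*$ and an address $a\in\{0,1\}^n$. Its clauses have the form
$$P(xd,\alpha)\leftarrow P_1(xd_1,\alpha_1),\dots,P_r(xd_r,\alpha_r)\qquad(r\ge0).\tag{1}$$
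Here $x$ ranges over nodes and $d,d_j\in\{\varepsilon,0,1,2\}$. The patterns $\alpha,\alpha_j$ are words of length $n$ made of bits and bit variables. Every variable of each $\alpha_j$ must occur in $\alpha$. The program *accepts* if $\mathsf{Goal}(\varepsilon,0^n)$ is derivable.

**Lemma 4.** *Acceptance is 2ExpTime-hard, and it is ExpTime-hard for width 0.*

*Proof.* Alternating exponential space equals 2ExpTime, and alternating polynomial space equals ExpTime [9]. Put the machine in the usual normal form. The input is stored in the finite control, existential and universal binary choices strictly alternate, halting configurations repeat, and acceptance is signalled in cell 0.

Its computation is then the following game. A configuration is a cyclic word of length $2^n$, with $n\ge1$, whose symbols record a tape letter and possibly a state. The initial word has $\mathit{init}$ in cell 0 and $\mathit{blank}$ elsewhere. Two players alternately choose $b\in\{0,1\}$. Each cell is then rewritten by a function $\delta_b$ of its own symbol and those of its two neighbours. The first player wins if $\mathit{yes}$ appears in cell 0. Deciding whether she can force a win is 2ExpTime-hard with $n$ in unary, and ExpTime-hard with $2^n$ in unary.

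Take the following clauses, for $b\in\{0,1\}$, all symbols $s,t,u$, and addresses $i$ read modulo $2^n$:
$$\begin{aligned}
&C_{\mathit{init}}(x2,0)\leftarrow, &&C_{\mathit{blank}}(x2,i)\leftarrow\quad(i\neq0),\\
&C_{\delta_b(s,t,u)}(xb,i)\leftarrow C_s(x,i-1),\,C_t(x,i),\,C_u(x,i+1),\\
&W_\exists(x,0)\leftarrow C_{\mathit{yes}}(x,0), &&W_\exists(x,0)\leftarrow W_\forall(xb,0),\\
&W_\forall(x,0)\leftarrow C_{\mathit{yes}}(x,0), &&W_\forall(x,0)\leftarrow W_\exists(x0,0),\,W_\exists(x1,0),\\
&\mathsf{Goal}(x,0)\leftarrow W_\exists(x2,0).
\end{aligned}$$
By induction on $w\in\{0,1\}^*$, the derivable $C$-atoms at node $2w$ spell the configuration after the moves $w$. The $W$-clauses are the inductive definition of a winning position. So the program accepts exactly when the first player wins.

Polynomially many patterns cover all the addresses. For $i\ne0$, put a 1 in one place and distinct variables elsewhere. For the transition clauses, $i$ is $0^n$, $1^n$, $\vec z\,01^j$ or $\vec z\,10^j$ with $j\geq1$. In the last two cases, $i-1$ and $i+1$ consist of the same prefix $\vec z$ followed by fixed bits.

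When $2^n$ is given in unary, instantiate all addresses and make them part of the labels. This gives width 0. ∎

### 4.2 From Equality Rules to Mappings

A *forcing problem* asks whether a sentence $\exists\vec x\,S(\vec u)$, a set $\Gamma$ of IncDeps and a set $E$ of rules $\varphi\to x=c$ together entail a Boolean CQ $Q$. The tuple $\vec u$, the rules $E$ and the query $Q$ may use constants $c,0,1$, which are not assumed distinct. We require that $S$ occurs in $Q$, but not in $E$ or in any head of $\Gamma$.

**Lemma 5.** *Forcing problems reduce in polynomial time, with arity increased by 4, to each of the following:*

1. *disclosure for IncDep with AtomMap, GuardedMap or CQMap, according as the bodies in $E$ are atomic, guarded or arbitrary;*
2. *disclosure for ProjMap with LTGD, GTGD or FGTGD, in the same three cases.*

*Proof.* For a formula $\psi$, obtain $\psi^+$ by prefixing the arguments of every atom with four variables $w,z_c,z_0,z_1$, and replacing the constants $c,0,1$ by $z_c,z_0,z_1$. This preserves IncDeps, atomicity and guardedness. The policy is the existential closure of $Q^+$.

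For part 1, use the constraints $\Gamma^+$. The mappings are $S(\vec u)^+\to T(z_c)$ and, for each rule $\rho=(\varphi\to x=c)$ of $E$, the mapping $\varphi^+\to T_\rho(x)$.

For part 2, use a new relation $C$ and the single mapping $C(x)\to T(x)$. The constraints are $\Gamma^+$, the TGD $C(z_c)\to\exists w\,z_0\,z_1\,\vec x\;S(\vec u)^+$, and $\varphi^+\to C(x)$ for each rule of $E$.

We apply Corollary 1 to both constructions at once. Any model of $\Theta$ satisfies each rule $\varphi^+\to x=c$, and has a match of $S(\vec u)^+$ with $z_c=c$. Take the facts with the same prefix as that match and delete the prefix. Interpret the constants by the values of $z_c,z_0,z_1$. This gives a model of the forcing problem. So if $Q$ is entailed, the policy holds.

Conversely, let $J$ be a model of the forcing problem in which $Q$ fails. Prefix its facts with $(e,c,0,1)$, where $e$ is new. Add the fact $R(c,\dots,c)$ for every relation $R\ne S$, including $C$.

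A match of any $\psi^+$ lies wholly in the copy of $J$ or wholly in the added facts, since its atoms share $w$. Both parts satisfy $\Gamma^+$ and the rules $\varphi^+\to x=c$. The copy of $J$ provides the witness for $S(\vec u)^+$, and the added facts provide all other witnesses. So we have a model of $\Theta$. The policy fails in the copy of $J$ by assumption, and in the added facts because they include no $S$-fact. ∎

### 4.3 Three Ways to Store Truth Values

**Lemma 6.** *A tree program of width $n$ can be turned in polynomial time into an equivalent forcing problem of each of these kinds:*

- *(a) with atomic rule bodies, if $n=0$;*
- *(b) with guarded rule bodies, and with arity at most 5 if $n=0$;*
- *(c) with arity at most 6, if $n\ge1$.*

*Proof.* **The common part.** Let $\ell$ be $0$, $n$ and $1$ in cases (a), (b) and (c) respectively. Let $\vec s,\vec t$ be tuples of $\ell$ variables, and write $\mathbf x=(x_\varepsilon,x_0,x_1,x_2)$ for a node and its children. The initial sentence is $\exists x\,S(x,0^\ell,1^\ell)$. The following IncDeps generate the tree:
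$$\begin{aligned}
S(x_\varepsilon,\vec s,\vec t)&\to\exists x_0x_1x_2\;N(\mathbf x,\vec s,\vec t),\\
N(\mathbf x,\vec s,\vec t)&\to\exists y_0y_1y_2\;N(x_d,y_0,y_1,y_2,\vec s,\vec t)\qquad(d=0,1,2).
\end{aligned}$$
For each $i\le\ell$, we add the IncDep from $N$ to $N$ that exchanges $s_i$ and $t_i$.

Each case will define two formulas. $\mathsf{Flag}_P(x,\alpha,f)$ says that $f$ holds the truth value of $P(x,\alpha)$. $\mathsf{Slot}_{P,d}(\mathbf x,\alpha,f)$ says the same of $P(x_d,\alpha)$, and also ties the nodes $\mathbf x$ together. Clause (1) becomes the rule
$$\mathsf{Slot}_{P,d}(\mathbf x,\alpha,f)\wedge\bigwedge_j\mathsf{Flag}_{P_j}(x_{d_j},\alpha_j,c)\;\to\;f=c.\tag{2}$$
The query $Q$ is the existential closure of $S(x,\vec s,\vec t)\wedge\mathsf{Flag}_{\mathsf{Goal}}(x,0^n,c)$.

**(a) Values inside the node.** Each node variable $x$ stands for a tuple with one variable $x[P]$ per label. $\mathsf{Flag}_P$ is $x[P]=f$, and $\mathsf{Slot}_{P,d}$ is $N(\mathbf x)\wedge x_d[P]=f$. Discard any clause whose head is among its premises, and eliminate these equalities by substitution. The body of (2) is then a single $N$-atom.

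**(b) Values in separate facts.** $\mathsf{Flag}_P$ and $\mathsf{Slot}_{P,d}$ are new relations, with the IncDeps
$$N(\mathbf x,\vec s,\vec t)\to\exists f\;\mathsf{Slot}_{P,d}(\mathbf x,\vec s,f),\qquad\mathsf{Slot}_{P,d}(\mathbf x,\vec s,f)\to\mathsf{Flag}_P(x_d,\vec s,f).$$
The $\mathsf{Slot}$ atom guards (2), because all variables of the $\alpha_j$ occur in $\alpha$.

**(c) Values at the ends of paths.** For $1\le j<n$ and each label $P$, add the IncDeps
$$\begin{aligned}
N(\mathbf x,s,t)&\to\exists y\,B_1(x_\varepsilon,y,s,t), & B_n(x,y,s,t)&\to\exists f\,P(y,f),\\
B_j(x,y,s,t)&\to\exists z\,B_{j+1}(y,z,s,t), & B_j(x,y,s,t)&\to\exists z\,B_{j+1}(y,z,t,s).
\end{aligned}$$
Writing $\alpha[j]$ for the $j$th letter of $\alpha$, let $\mathsf{Flag}_P(x,\alpha,f)$ be
$$\exists\vec y\,\vec t\;\;B_1(x,y_1,\alpha[1],t_1)\wedge\dots\wedge B_n(y_{n-1},y_n,\alpha[n],t_n)\wedge P(y_n,f).$$
Let $\mathsf{Slot}_{P,d}$ be $\exists s\,t\,N(\mathbf x,s,t)\wedge\mathsf{Flag}_P(x_d,\alpha,f)$. In (2), the quantified variables are renamed apart and become ordinary body variables.

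**If the program accepts, then $Q$ is entailed.** Take any model. Choose elements $e_v$ (tuples, in case (a)) by induction on $v$, so that $S(e_\varepsilon,0^\ell,1^\ell)$ and all $N(\mathbf e_v,0^\ell,1^\ell)$ hold. Here $\mathbf e_v=(e_v,e_{v0},e_{v1},e_{v2})$. The exchanges give $N(\mathbf e_v,a,\bar a)$ for every $a\in\{0,1\}^\ell$, where $\bar a$ is the bitwise complement.

For all $v,P,d$ and every address $a$, there is then an $f$ satisfying both $\mathsf{Slot}_{P,d}(\mathbf e_v,a,f)$ and $\mathsf{Flag}_P(e_{vd},a,f)$. In (a), take $e_{vd}[P]$. In (b), apply the two extra IncDeps. In (c), follow the $B$-rules from $e_{vd}$, ordering the pair at each level so that the next bit of $a$ comes first.

Rule (2) makes this $f$ equal to $c$ whenever the premises of the clause have flag $c$. By induction on derivations, $\mathsf{Flag}_P(e_v,a,c)$ holds for every derivable $P(v,a)$. In particular, $Q$ holds.

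**If the program does not accept, then $Q$ is not entailed.** Take $c,0,1$ distinct. Let $[P(v,a)]$ be $c$ if that atom is derivable, and $0$ otherwise. In (a), let $e_v$ be the tuple of the values $[P(v,\varepsilon)]$. In (b) and (c), let the $e_v$ be distinct new values. Take the facts $S(e_\varepsilon,0^\ell,1^\ell)$ and all $N(\mathbf e_v,a,\bar a)$, together with the following.

- In (b): all facts $\mathsf{Flag}_P(e_v,a,[P(v,a)])$ and $\mathsf{Slot}_{P,d}(\mathbf e_v,a,[P(vd,a)])$.
- In (c): put $e_{v,\varepsilon}=e_v$, and take new values $e_{v,a}$ for bit strings $a$ of length $1$ to $n$. Add $B_{|a|+1}(e_{v,a},e_{v,ab},b,\bar b)$ for $|a|<n$ and each bit $b$. Add $P(e_{v,a},[P(v,a)])$ for $|a|=n$.

All the IncDeps hold. A match of the body of (2) sends $\mathbf x$ to some $\mathbf e_v$ and the pattern variables to bits. It therefore describes a ground instance of clause (1) whose premises are derivable, and it sends $f$ to the value of the head. That value is $c$, so (2) holds. Finally, $Q$ fails because $[\mathsf{Goal}(\varepsilon,0^n)]=0$. ∎

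Lemmas 4, 5 and 6 together give every ExpTime and 2ExpTime lower bound.

**Theorem 6.** *Disclosure is*

- *(a) ExpTime-hard for (IncDep, AtomMap) and (LTGD, ProjMap);*
- *(b) 2ExpTime-hard for (IncDep, GuardedMap) and (GTGD, ProjMap), and ExpTime-hard for both in bounded arity;*
- *(c) 2ExpTime-hard in bounded arity for (IncDep, CQMap) and (FGTGD, ProjMap).*

### 4.4 The Remaining Bounds

The last two reductions are already short in [4]. We include them for completeness.

**Proposition 1.** *Disclosure for (IncDep, ProjMap) is PSpace-hard, and it is NP-hard in bounded arity.*

*Proof.* It is PSpace-hard to decide whether a set $\Gamma$ of IncDeps implies an IncDep $R(\vec x)\to\exists\vec y\,A$ [8]. With a new relation $S$, take the constraints $\Gamma$ and $S(\vec x)\to R(\vec x)$, the mapping $S(\vec x)\to T()$, and the policy $\exists\vec x\,\vec y\,(S(\vec x)\wedge A)$. Then $\Theta$ says that $\Gamma$ holds and that $S$ is a nonempty subset of $R$. So $\Theta$ entails the policy exactly when the implication holds.

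For NP-hardness, take the mapping $K(x,y,z)\to T()$ and the constraints $K(x,y,z)\to K(y,x,z)$ and $K(x,y,z)\to K(y,z,x)$. The six orderings of three distinct values form a model of $\Theta$ that maps into every model. Given a graph, let the Boolean policy have an atom $K(x_u,x_v,z_{uv})$ for each edge $uv$. It holds in this model exactly when the graph is 3-colourable. ∎

*Proof of Theorem 1.* The classes in Table 1 grow downwards and to the right, and bounded arity is a special case of unbounded arity. Each cell is thus contained in a case of Corollary 1 or Theorem 4 with the stated upper bound. It also contains a case of Theorem 6 or Proposition 1 with the matching lower bound. The PTime claims are Theorem 5 and Theorem 4(2). ∎

## 5 Related Work

Theorem 1 is due to Benedikt, Bourhis, Jachiet and Thomazo [4], and we know of no other proof of the classification. The reduction to the critical instance and the use of guarded negation come from Benedikt, Bourhis, ten Cate and Puppis [5]. Our proof of Theorem 3 uses the classical preservation of dependencies under products [10]. Disclosure with an ontology over the global schema is studied in [6].

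The upper bounds of [4] rely on entailment algorithms for guarded TGDs [7], for inclusion dependencies [12], and for guarded TGDs with a restricted side signature. The last of these has since received a full treatment by Amarilli and Benedikt [1]. Section 3.1 uses none of these results, but it borrows their ideas. Saturating rules so that a model can be built top-down underlies linearization [11, 1], and shortening the paths between the images of query atoms goes back to [12]. Our simplification is to saturate the equality rules themselves. The policy and constraints then need no rewriting, and heads with several atoms need no separate argument.

For UIDs, visible positions and a uniqueness property like $(\dagger)$ appear in [4]. We use $(\dagger)$ to evaluate the query directly. This avoids their translation to binary relations and their normalization of the query into a tree.

Several devices in Section 4 also come from [4]: equality with $c$ as a truth value, addresses produced by swaps or by paths, and the replacement of mappings by constraints. They credit ten Cate for the PSpace reduction. What we add is the factorization through tree programs and forcing problems. The machine is analysed once, the unwanted witnesses of mappings are handled once, and the different cases share one correctness proof.

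## 6 Summary and Conclusion

We have reproved the full classification of Table 1 and its polynomial-time cases. The NP, PSpace and ExpTime upper bounds all evaluate the policy in a tree of blocks, and differ only in the cost of computing and searching that tree. The ExpTime and 2ExpTime lower bounds all run one Horn program, and differ only in where its truth values are stored. We have not revisited the side remarks of [4] that lie outside Theorem 1, such as NP-hardness for small extensions of the UID case and hardness for atomic policies.

## References

[1] A. Amarilli and M. Benedikt. Tighter bounds for query answering with guarded TGDs. *Logical Methods in Computer Science* 22(2:8), 2026.

[2] V. Bárány, M. Benedikt and B. ten Cate. Some model theory of guarded negation. *Journal of Symbolic Logic*, 2018. Revised version: arXiv:2005.06299.

[3] V. Bárány, B. ten Cate and L. Segoufin. Guarded negation. *Journal of the ACM* 62(3), 2015.

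[4] M. Benedikt, P. Bourhis, L. Jachiet and M. Thomazo. Reasoning about disclosure in data integration in the presence of source constraints. *IJCAI*, 2019. Full version: arXiv:1906.00624.

[5] M. Benedikt, P. Bourhis, B. ten Cate and G. Puppis. Querying visible and invisible information. *LICS*, 2016. Long version, with M. Vanden Boom: arXiv:1509.01683.

[6] M. Benedikt, B. Cuenca Grau and E. V. Kostylev. Source information disclosure in ontology-based data integration. *AAAI*, 2017.

[7] A. Calì, G. Gottlob and M. Kifer. Taming the infinite chase: query answering under expressive relational constraints. *Journal of Artificial Intelligence Research* 48, 2013.

[8] M. A. Casanova, R. Fagin and C. H. Papadimitriou. Inclusion dependencies and their interaction with functional dependencies. *Journal of Computer and System Sciences* 28(1), 1984.

[9] A. K. Chandra, D. C. Kozen and L. J. Stockmeyer. Alternation. *Journal of the ACM* 28(1), 1981.

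[10] R. Fagin. Horn clauses and database dependencies. *Journal of the ACM* 29(4), 1982.

[11] G. Gottlob, M. Manna and A. Pieris. Polynomial combined rewritings for existential rules. *KR*, 2014.

[12] D. S. Johnson and A. Klug. Testing containment of conjunctive queries under functional and inclusion dependencies. *Journal of Computer and System Sciences* 28(1), 1984.
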